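# A Golden-Ratio $c/\mu$-Rule for Group-Server Queues without Scale Economies

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study on/off scheduling of heterogeneous exponential servers under holding and operating costs. Xia, Zhang, Li and Glynn proved that the $c/\mu$-rule is optimal when arrivals are Poisson, the holding cost is convex, and the servers have scale economies. We determine what a fixed server order can achieve without these conditions. For a linear holding cost $h_0n$, order the servers by $(c+h_0/\varphi)/\mu$, where $\varphi=(1+\sqrt5)/2$. Under scale economies this is the $c/\mu$-rule. For all servers and all arrival processes it is within a factor $\varphi$ of optimal, and no order chosen independently of the arrival process guarantees a smaller factor. For Poisson arrivals the guarantee is achieved by a multi-threshold policy. We also remove convexity from the original theorem, show that scale economies are necessary for optimality at all loads, and give a sharp bound on the loss of the original rule when they fail.

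## 1 Introduction

In a group-server queue, one line of customers is served by several groups of servers, such as the clusters of a data center. Each group has a service rate $\mu$ and an operating cost rate $c$. A controller turns servers on and off to balance congestion against operating cost. The optimal preference among servers generally changes with the queue length and the traffic, whereas a fixed order is much easier to operate.

Xia, Zhang, Li and Glynn [1] found a case in which a fixed order loses nothing. Suppose that arrivals are Poisson, the holding cost is increasing and convex, and groups with smaller $c/\mu$ are at least as fast (*scale economies*). Then it is optimal to turn groups on in ascending order of $c/\mu$, at increasing thresholds [1, Theorems 7–10]. Scale economies exclude the common situation in which speed is sold at a premium. This paper asks how well a fixed order can do without them.

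### 1.1 Related Research

The closest work is [1] and its journal version [2]; existence of optimal stationary policies is treated in [3]. Without scale economies, [1] gives a state-dependent index policy and reports losses below 10% for the $c/\mu$-rule in six examples. Akgun, Down and Righter [4] prove threshold results for servers with usage costs and show that server preference depends on the arrival rate. Adding a holding cost to $c$ is natural in this setting, since $(c+h_0)/\mu$ is the expected cost of one service. Long et al. [5] study a generalized $c/\mu$ rule in a many-server fluid regime. We know of no earlier worst-case guarantee for a fixed order in this model.

Our methods have two antecedents. When the available service rates do not depend on the state, monotonicity without convex holding costs is due to Stidham and Weber [6] and George and Harrison [7]. We use the forward recursion of [7], but here the available rates grow with the queue length. Potential functions of the difference between two backlogs come from online speed scaling, notably Bansal, Chan and Pruhs [8]; see [9] for heterogeneous processors. Those papers bound the cost of not knowing the future, while we bound the cost of a fixed order.

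### 1.2 Our Contributions

- **The best possible guarantee.** For linear holding cost, a shifted $c/\mu$-rule is within the factor $\varphi\approx1.618$ of optimal, with no condition on the servers or arrivals (Theorem 4). No arrival-independent order has a better guarantee, even with three groups (Theorem 5).
- **Exact optimality.** The theorem of [1] holds without convexity. Scale economies are also necessary for optimality at all loads (Theorems 1 and 2).
- **Robustness of the original rule.** If a later server in the $c/\mu$ order is never more than $\kappa$ times as fast as an earlier one, the rule loses at most a factor $\kappa$ for Poisson arrivals and linear holding cost. This is sharp (Theorem 3), so the loss can be arbitrarily large.
- **Convex costs.** Convex holding costs of polynomial growth admit a fixed order with a constant guarantee, but no one constant covers all convex costs (Theorem 6).

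### 1.3 Paper Organization

Section 2 defines the problem. Section 3 establishes the threshold structure, and Section 4 analyzes the $c/\mu$-rule. Section 5 proves the golden-ratio bounds and treats convex costs. Section 6 revisits the examples of [1], and Section 7 concludes.

## 2 Optimization Problem in Group-Server Queues

There are $K$ groups, with $M_k$ identical servers in group $k$ and $N$ servers in total. We index individual servers. Server $i$ has exponential service rate $\mu_i>0$ and costs $c_i\ge0$ per unit time while on. For a set $S$ of servers, $\mu(S)$ and $c(S)$ denote sums over $S$. The sums over all servers are $\bar\mu$ and $\bar c$. Switching servers and moving customers are free.

Arrivals form a nonexplosive counting process independent of service, with batches allowed. The system starts empty, and $n_t$ is the number of customers at time $t$. The holding cost $h$ is nonnegative, nondecreasing and unbounded.

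A policy $d$ chooses a piecewise constant set $S_t$ of working servers with $|S_t|\le n_t$. It may use the past and may randomize. Its costs are
$$C_T(d)=\mathbb E\int_0^T\big[h(n_t)+c(S_t)\big]\,dt,\qquad \eta^d=\limsup_{T\to\infty}\frac{C_T(d)}T .$$
Let $\eta^*=\inf_d\eta^d$.

Given an order $\sigma$ of the servers, number them accordingly and put $P_j=\{1,\dots,j\}$, with $P_0=\emptyset$. A policy *obeys* $\sigma$ if every $S_t$ is one of the sets $P_j$. Let $\eta^\sigma$ be the infimum of the average cost over such policies.

When servers are sorted by an index, we keep groups together and break ties in favor of faster groups. A *multi-threshold policy* has thresholds $\theta_1\le\dots\le\theta_K$. In state $n$ it uses $M_k\wedge(n-M_1-\dots-M_{k-1})^+$ servers of group $k$ if $n\ge\theta_k$, and none otherwise.

For a real number $y$, define
$$b_i(y)=\mu_iy-c_i,\qquad b(S;y)=\sum_{i\in S}b_i(y),$$
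$$\psi_n^*(y)=\max_{|S|\le n}b(S;y),\qquad \psi_n(y)=\max_{j\le n\wedge N}b(P_j;y).$$
Both maxima are convex and nondecreasing in $y$. They vanish when $y\le0$ or $n=0$.

Sections 3 and 4 use the following assumption.

**Assumption 1.** Arrivals are Poisson with rate $\lambda>0$, the load $\varrho=\lambda/\bar\mu$ is less than 1, and $\sum_nh(n)\varrho^n<\infty$.

The queue always dominates the M/M/1 queue with service rate $\bar\mu$, so the last two conditions are necessary for finite cost.

## 3 Optimal Policy Structure

We treat two classes of policies together. Put $\Phi_n=\psi_n^*$ for the class of all policies, and $\Phi_n=\psi_n$ for the class obeying a given order. The first lemma is standard. Part (b) is a form of the performance difference formula used in [1].

**Lemma 1.** (a) *If a bounded sequence $G$ satisfies*
$$h(n)+\lambda G(n+1)-\Phi_n(G(n))\ge z\qquad(n\ge0),\tag{1}$$
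*then every policy in the class has average cost at least $z$.*

(b) *Let a stationary policy $n\mapsto S_n$ have stationary law $\pi$. For any sequence $G$ with $\pi(n)G(n+1)\to0$, its average cost is*
$$\sum_n\pi(n)\big[h(n)+\lambda G(n+1)-b(S_n;G(n))\big].$$

*Proof.* (a) Put $g(n)=\sum_{i=1}^nG(i)$. Dynkin's formula gives $C_T+\mathbb Eg(n_T)\ge zT$. If the average cost is finite, $\mathbb Eh(n_T)$ is bounded along some sequence $T\to\infty$. Along it, $n_T/T\to0$ in probability. The convergence also holds in mean, because $n_T$ is at most the Poisson number of arrivals. Since $g(n)=O(n)$, the claim follows.

(b) The terms containing $G$ telescope, because $\lambda\pi(n)=\mu(S_{n+1})\pi(n+1)$. ∎

For real $z$, define $G_z(1),G_z(2),\dots$ by
$$\lambda G_z(n+1)=\Phi_n(G_z(n))+z-h(n)\qquad(n\ge0).\tag{2}$$
Each $G_z(n)$ is continuous and strictly increasing in $z$.

**Lemma 2.** *There is a number $\eta$ with the following properties.*

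1. *The sequence $G=G_\eta$ satisfies $G(n)\to\infty$ and $\varrho^nG(n)\to0$.*
2. *For $z<\eta$, the sequence $G_z$ is bounded above.*
3. *The minimal average cost in the class is $\eta$. It is attained by choosing a maximizer of $\Phi_n(G(n))$ in each state $n$.*

*Proof.* Let $y_1=\max_ic_i/\mu_i$. For $n\ge N$ and $y\ge y_1$ we have $\Phi_n(y)=\bar\mu y-\bar c$. With this expression in place of $\Phi_n$, recursion (2) is solved by
$$W_z(n)=\bar\mu^{-1}\sum_{k\ge0}\varrho^k\big[h(n+k)+\bar c-z\big].$$
This sequence tends to infinity and is $o(\varrho^{-n})$.

Let $\eta_0$ be the cost of the policy $S_n=P_{n\wedge N}$. Fix $n_0\ge N$ with $h(n_0)\ge\eta_0+\bar\mu y_1$. Since $W_z(n_0)$ is affine and strictly decreasing in $z$, there is an $\eta$ with $G_\eta(n_0)=W_\eta(n_0)$. Let $G$ equal $G_\eta$ up to $n_0$ and $W_\eta$ afterwards.

Apply Lemma 1(b) to the policy $P_{n\wedge N}$ and this $G$. Every bracket is at least $\eta$, so $\eta\le\eta_0$. Hence $W_\eta(n)\ge y_1$ for $n\ge n_0$, and $G=G_\eta$ everywhere. This proves part 1.

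Let $z<\eta$. If $G_z(n)>y_1$ for all large $n$, then the positive difference $G(n)-G_z(n)$ is eventually multiplied by $1/\varrho$ at each step and is at most $G(n)$. This contradicts part 1. Thus $G_z(n)\le y_1$ for arbitrarily large $n$. For large $n$, that inequality and (2) give $G_z(n+1)<0$. Part 2 follows by induction.

For $z<\eta$, the bounded sequence $G_z^+$ satisfies (1). So no policy in the class costs less than $\eta$. A maximizing policy uses all servers in all large states, so $\pi(n)=O(\varrho^n)$. Its cost is $\eta$ by Lemma 1(b). ∎

The sequence $G$ is the perturbation realization factor of [1], where thresholds are derived from its monotonicity. Here $G$ need not be monotone. We show instead that it can decrease only where the decrease turns no server off.

**Theorem 1.** *Let $0\le a\le\inf_n[h(n+1)-h(n)]$, and let $\sigma$ sort the servers in ascending order of $r_i=(c_i+a)/\mu_i$. Then $\eta^\sigma$ is attained by a multi-threshold policy with $\theta_1=1$.*

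*Proof.* Take $G$ from Lemma 2 with $\Phi_n=\psi_n$. We first claim that, for $n\ge1$,
$$G(n+1)\le G(n)\quad\Longrightarrow\quad G(n+1)\ge r_{n\wedge N}.\tag{3}$$
Suppose this fails at $n$. For $y\le G(n+1)$ and $i>n$ we have $b_i(y)<a$. Hence $\psi_{m+1}(y)\le\psi_m(y)+a$ for all $m\ge n$. By (2), whenever $m\ge n$ and $G(m+1)\le G(m)\wedge G(n+1)$,
$$\lambda[G(m+2)-G(m+1)]\le\psi_m(G(m+1))-\psi_m(G(m))\le0 .$$
By induction, $G$ is nonincreasing from $n$ on. This contradicts $G(n)\to\infty$ and proves (3).

Let $j(n)$ be the largest maximizer in $\psi_n(G(n))$. If $G(n+1)\ge G(n)$, then $P_{j(n)}$ remains at least as good as every shorter prefix, so $j(n+1)\ge j(n)$. Otherwise, (3) gives $b_i(G(n+1))\ge0$ for all $i\le n\wedge N$. Again $j(n+1)\ge j(n)$.

If $j(1)=0$, then $G(1)<r_1$ and $\lambda G(2)=\eta^\sigma-h(1)\le\lambda G(1)$. This contradicts (3), so $j(1)=1$.

Finally, $b(P_j;y)$ is affine in $j$ within each group. Therefore $j(n)$ is either $n$ or the last position of a group. The policy is thus a multi-threshold policy, with $\theta_k$ the first state in which group $k$ is used. ∎

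## 4 The $c/\mu$-Rule

In this section $\sigma$ is the ascending order of $c_i/\mu_i$, and
$$\kappa=\max_{i\le l}\mu_l/\mu_i\ge1 .$$
Scale economies mean exactly that $\kappa=1$. Set $b_i^+=0$ for $i>N$. Since $b_i^+(y)=\mu_i(y-c_i/\mu_i)^+$ for $i\le N$, we have
$$\psi_n=\sum_{i\le n}b_i^+,\qquad b_l^+\le\kappa\, b_i^+\quad(i\le l).\tag{4}$$

**Theorem 2.** (a) *Under scale economies, a multi-threshold $c/\mu$ policy with $\theta_1=1$ is optimal among all policies, whether or not $h$ is convex.*

(b) *Suppose $\sum_nh(n)s^n<\infty$ for all $s\in(0,1)$. If scale economies fail, then $\eta^\sigma>\eta^*$ for all $\lambda$ sufficiently close to $\bar\mu$.*

*Proof.* (a) If $\kappa=1$, then (4) gives $\psi_n=\psi_n^*$. The two classes have the same recursion (2), so $\eta^\sigma=\eta^*$. Apply Theorem 1 with $a=0$.

(b) Choose $n$ with $\mu_{n+1}>\mu_n$. As $\lambda\uparrow\bar\mu$, comparison with the M/M/1 queue gives $\eta^\sigma\to\infty$. By (2), $G(n)\ge(\eta^\sigma-h(n-1))/\lambda\to\infty$. Eventually the policy of Theorem 1 uses $P_n$ in state $n$, while $b_{n+1}(G(n))>b_n(G(n))$. Replace server $n$ by server $n+1$ in that state. The chain remains irreducible, so Lemma 1(b) shows that the cost strictly decreases. ∎

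We next quantify the loss when $\kappa>1$.

**Theorem 3.** *Let $h$ be convex with $h(0)=0<h(1)$, extended to real arguments by linear interpolation. Then*
$$\eta^\sigma\le\gamma\,\eta^*,\qquad \gamma=\sup_{m=1,2,\dots}\frac{h(\kappa m)}{h(m)} .$$
*For linear $h$ the factor is $\kappa$, and it is best possible for every $\kappa\ge1$.*

*Proof.* Assume $\gamma<\infty$ and put $\tilde h=h/\gamma$. Let $\tilde\eta$ be the minimal cost of obeying $\sigma$ with holding cost $\tilde h$. Since $\eta^\sigma\le\gamma\tilde\eta$, it suffices to show that $\eta^*\ge z$ for each $z<\tilde\eta$.

*Step 1: comparing server sets.* For real $x\ge1$, let $w_i=\min\{1,(x-i+1)^+\}$ and $\psi_x=\sum_iw_ib_i^+$. Fix $y$ and put $\beta=\min_{i\le\lceil x\rceil}b_i^+(y)$. Then $b_i^+(y)\ge\beta$ when $w_i>0$. By (4), $b_i^+(y)\le\kappa\beta$ when $w_i<1$. For $|S|\le m$, writing $w(S)=\sum_{i\in S}w_i$,
$$b(S;y)-\psi_x(y)\le\kappa\beta\,(m-w(S))-\beta\,(x-w(S)).$$
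Hence
$$\psi_m^*(y)\le\psi_x(y)+(\kappa m-x)\beta.\tag{5}$$

*Step 2: constructing a solution of (1).* Let $F$ be the sequence $G_z$ of (2) for $\psi_n$ and $\tilde h$, linearly interpolated on $[1,\infty)$. Define
$$G(m)=\max_{1\le x\le\kappa m}F(x)\qquad(m\ge1).$$
This sequence is bounded by Lemma 2. We verify (1) for $\psi^*_m$ and $h$. At $m=0$, we have $\lambda G(1)\ge\lambda F(1)=z$.

For $m\ge1$, put $y=G(m)$ and let $x$ be the largest point attaining this maximum. We claim that
$$\lambda F(x+1)\ge z+\psi_x(y)-\tilde h(x).\tag{6}$$
For integer $x$ this is (2). Otherwise write $x=n+t$ with $0<t<1$. Maximality gives $F(n)\le y\le F(n+1)$. Convexity of $\psi_n$ and monotonicity of $b_{n+1}^+$ then give
$$\psi_x(y)=\psi_n(y)+t\,b_{n+1}^+(y)\le(1-t)\psi_n(F(n))+t\,\psi_{n+1}(F(n+1)).$$
Averaging (2) at $n$ and $n+1$ proves (6).

We also claim that
$$(\kappa m-x)\beta\le\tilde h(\kappa m)-\tilde h(x).\tag{7}$$
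This is trivial if $x=\kappa m$. Otherwise $x$ is an integer, $F(x+1)<y$, and either $x=1$ or $F(x-1)\le y$. Subtracting (2) at $x-1$ from (2) at $x$ gives
$$\beta\le b_x^+(y)<\tilde h(x)-\tilde h(x-1).$$
Convexity of $\tilde h$ yields (7).

Now $G(m+1)\ge F(x+1)$ and $\tilde h(\kappa m)\le h(m)$. Combining these with (5)–(7) gives $\lambda G(m+1)\ge z+\psi_m^*(G(m))-h(m)$. Lemma 1(a) proves $\eta^*\ge z$.

*Step 3: sharpness.* Take $h(n)=n$ and two servers with $(\mu,c)=(1,0)$ and $(\kappa,\varepsilon)$. Lemma 1(a), with $G(1)=1/(1+\lambda)$ and $G=0$ elsewhere, gives $\eta^\sigma\ge\lambda/(1+\lambda)$. Using only the second server costs $\lambda/(\kappa-\lambda)+\varepsilon\lambda/\kappa$. The ratio of these two expressions tends to $\kappa$ as $\lambda,\varepsilon\to0$. ∎

## 5 The Shifted $c/\mu$-Rule

We now drop Assumption 1. Let $\alpha=1/\varphi$, so that
$$\varphi=1+\alpha,\qquad\alpha+\alpha^2=1 .$$

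**Theorem 4.** *Let $h(n)=h_0n$ with $h_0>0$, and let $\sigma$ sort the servers in ascending order of*
$$\frac{c_i+\alpha h_0}{\mu_i}.$$
*For every arrival process and every policy $d$, there is a policy $d'$ obeying $\sigma$ such that*
$$C_T(d')\le\varphi\,C_T(d)\qquad\text{for all }T\ge0 .$$
*In particular, $\eta^\sigma\le\varphi\eta^*$. Under Assumption 1, a deterministic multi-threshold policy has average cost at most $\varphi\eta^*$.*

Under scale economies, both $c_i/\mu_i$ and $1/\mu_i$ are nondecreasing. The shifted order is then the $c/\mu$ order.

To prove the theorem, we let the real queue follow a simulated copy of $d$ with a bounded lag. The number $p_u$ below is the price of increasing the lag from $u-1$ to $u$.

**Lemma 3.** *Fix an order, a constant $R$, an integer $\bar u\ge0$, and finite numbers $0\le p_1\le\dots\le p_{\bar u}$. Put $p_0=-\infty$ and $p_{\bar u+1}=\infty$. Suppose that*
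$$h(x+u)+p\,\mu(S)-\psi_{x+u}(p)\le R\,[h(x)+c(S)]\tag{8}$$
*for all integers $x\ge0$ and $0\le u\le\bar u$, all real $p\in[p_u,p_{u+1}]$, and all $S$ with $|S|\le x$. Then, for every arrival process and policy $d$, some policy $d'$ obeying the order satisfies $C_T(d')\le R\,C_T(d)$ for all $T$.*

*Proof.* Fix $(u,x,S)$. For a distribution $w$ on $\{0,\dots,(x+u)\wedge N\}$, let $\nu$ and $\hat c$ be the means of $\mu(P_j)$ and $c(P_j)$. By (8), for each $p$ in the interval some $w$ satisfies
$$h(x+u)+\hat c+p\,(\mu(S)-\nu)\le R\,[h(x)+c(S)].$$
The left side is affine in each of $w$ and $p$. By the minimax theorem, one $w$ works on any compact subinterval. By compactness of the simplex, one $w=w(u,x,S)$ works on the whole interval.

For this $w$, we have $\nu\le\mu(S)$ if $u=0$, and $\nu\ge\mu(S)$ if $u=\bar u$. With the convention $\infty\cdot0=0$,
$$h(x+u)+\hat c+p_{u+1}(\mu(S)-\nu)^+-p_u(\nu-\mu(S))^+\le R\,[h(x)+c(S)].\tag{9}$$

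Policy $d'$ simulates a queue $X$ under $d$, fed by the real arrivals. Let $S$ be its action, $Y$ the real queue length, and $U=Y-X$. Uniformize service with a Poisson clock of rate $\bar\mu$. When $P_j$ is on, a tick is a real departure with probability $\mu(P_j)/\bar\mu$.

At time zero, and after each tick, arrival or change of $S$, draw $j$ afresh from $w(U,X,S)$ and use $P_j$. At a tick, give $X$ a departure with probability $\min\{1,\mu(S)/\nu\}$ if $Y$ has one. Otherwise give $X$ a departure with probability $(\mu(S)-\nu)^+/(\bar\mu-\nu)$.

The time of the next draw is independent of the current $j$. So, given the past of the arrivals, the clock and $(X,S,Y)$, the current $j$ has law $w$. Relative to this history, departures from both queues, from $X$ alone, and from $Y$ alone have respective intensities
$$\min\{\nu,\mu(S)\},\qquad(\mu(S)-\nu)^+,\qquad(\nu-\mu(S))^+ .$$
Thus $X$ has the law of the queue under $d$. Arrivals do not change $U$, and $U$ stays in $\{0,\dots,\bar u\}$.

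Let $\Psi(u)=p_1+\dots+p_u\ge0$. The last two terms on the left of (9) are the drift of $\Psi(U)$. Integration gives $C_T(d')+\mathbb E\Psi(U_T)\le R\,C_T(d)$. ∎

*Proof of Theorem 4.* Rescale costs so that $h_0=1$. Define
$$r_i=\frac{c_i+\alpha}{\mu_i},\qquad e_i(p)=b_i(p)-\alpha(c_i+1),$$
$$D(p)=\sum_{i:\,r_i\le p}\big[b_i(p)-e_i(p)^+\big]=\sum_{i:\,r_i\le p}\min\{b_i(p),\alpha(c_i+1)\}.$$
Each summand is at least $\alpha$, and $D$ is nondecreasing and right-continuous. For $1\le u\le N$, set
$$p_u=\min\{p:\ p\ge\varphi r_u,\ D(p)\ge u\},$$
with $\min\emptyset=\infty$. These numbers are positive and nondecreasing. Let $\bar u$ be the number of finite ones.

Fix $u\le\bar u$, a real $p\in[p_u,p_{u+1}]$ and a set $S$, and suppress the argument $p$. Since $|S|\le x$, inequality (8) with $R=\varphi$ follows if some $j\le(u+|S|)\wedge N$ satisfies
$$\Delta_j:=\sum_{i\le j}b_i-\sum_{i\in S}e_i\ \ge\ u.\tag{10}$$

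Put $t_i=p/r_i$. Direct calculation gives
$$b_i=c_i(t_i-1)+\alpha t_i,\qquad e_i=(c_i+\alpha)(t_i-\varphi)+\alpha^2.\tag{11}$$
Let $J$ be the number of servers with $r_i\le p$. For $i\le J$ we have $b_i\ge\alpha t_i\ge\alpha$. For $i>J$ we have $b_i<\alpha$, and hence $e_i<0$.

*Case 1: $J\le u+|S|$.* Then $\Delta_J\ge D(p)\ge u$.

In the remaining cases take $j=u+|S|<J$. Now $p>0$, so the $t_i$ are nonincreasing. Put
$$E=S\setminus P_j,\qquad s=|E|,\qquad H=\{i\in E:t_i>\varphi\}.$$
Then $|P_j\setminus S|=u+s$, and
$$\Delta_j=\sum_{i\in P_j\setminus S}b_i+\sum_{i\in P_j\cap S}\alpha(c_i+1)-\sum_{i\in E}e_i.\tag{12}$$

*Case 2: $H$ is empty.* By (11), $e_i\le\alpha^2$ on $E$. Every member of $P_j$ contributes at least $\alpha$ to (12). Every member of $P_u\setminus S$ has $t_i\ge\varphi$, so it contributes at least $1=\alpha+\alpha^2$. Therefore
$$\Delta_j\ge\alpha(u+|S|)+\alpha^2(u-|S\cap P_u|)-\alpha^2s\ge u+(\alpha-\alpha^2)|S|\ge u .$$

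*Case 3: $H$ is nonempty.* Here $s\ge1$ and $j\ge u+1$. Let $l=\max H$ and $p'=\varphi r_l$. Then
$$\varphi r_{u+1}\le p'<p\le p_{u+1},$$
so $D(p')<u+1$ by the definition of $p_{u+1}$. By (11), $e_i(p')>0$ for every $i\le l$. Each such server therefore contributes $\alpha(c_i+1)$ to $D(p')$. Hence $\alpha j+\alpha\sum_{i\in H}(c_i+1)<u+1$, which implies
$$\sum_{i\in H}(c_i+\alpha)<\varphi(u+1)-j\le\alpha(u+1)\le\alpha(u+s).$$
Let $t=\max_{i\in H}t_i$. By (11),
$$\sum_{i\in E}e_i\le(t-\varphi)\,\alpha(u+s)+\alpha^2s .$$
Each $i\le j$ has $t_i\ge t$, and so $b_i\ge\alpha t$. Substituting into (12),
$$\Delta_j\ge\alpha t(u+s)-(t-\varphi)\alpha(u+s)-\alpha^2s=u+s-\alpha^2s\ge u .$$

This proves (10), and Lemma 3 applies. The last assertion follows from Theorem 1 with $a=\alpha h_0$. ∎

The factor cannot be improved, even by orders that depend on all server parameters and interleave the groups.

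**Theorem 5.** *For every $\varepsilon>0$ there is a three-group system with $h(n)=n$ such that every order $\sigma$ of its servers has*
$$\eta^\sigma\ge(\varphi-\varepsilon)\eta^*,\qquad 0<\eta^*<\infty,$$
*for some Poisson or interrupted Poisson arrival process. For the order of Theorem 4, Poisson arrivals suffice.*

*Proof.* Let $m$ be a large integer, and take the following groups.

| Group | Servers | $\mu$ | $c$ |
|---|---|---|---|
| A | $1$ | $m^6$ | $0$ |
| B | $m^6$ | $\alpha$ | $0$ |
| C | $1$ | $m^7$ | $m^7$ |

All implied constants below are absolute.

*Case 1: A is not first.* Take Poisson arrivals with $\lambda=1/4$. Since $\psi_1(1)\le\alpha$, Lemma 1(a) with $G(1)=1$ and $G=0$ elsewhere gives $\eta^\sigma\ge1/4$. Using only A costs $O(m^{-6})$.

*Case 2: A is first, and at least $2m^4$ servers of B precede C.* This case includes the order of Theorem 4. Take Poisson arrivals with $\lambda=m^6+\alpha m^4$, and let
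$$G(n)=\varphi\min\{1,(2-n/m^4)^+\}.$$
Server C is unavailable wherever $G(n)>0$. So $\psi_n(G(n))\le(m^6+\alpha n)G(n)$, and the left side of (1) is at least
$$\lambda[G(n+1)-G(n)]+m^4\alpha G(n)+n(1-\alpha G(n)).$$
We have $\alpha G(n)=1$ for $n\le m^4$, and $\alpha G(n)\in[0,1]$ always. Thus $\eta^\sigma\ge m^4-O(m^2)$.

For comparison, use A when $n\ge1$ and add C when $n>m^3$. The stationary probabilities increase up to state $m^3$, so $\pi(0)\le m^{-3}$. The mean queue length is at most $m^3+O(1)$. The operating cost equals the throughput of C, which is $\lambda-m^6(1-\pi(0))$. Hence $\eta^*\le\alpha m^4+O(m^3)$.

*Case 3: A is first, and fewer than $2m^4$ servers of B precede C.* Let a phase $\xi\in\{0,1\}$ flip at rate 1. Customers arrive at rate $\lambda\xi$, where $\lambda=m^6+m^5$.

Put $y=1-1/m$. Server C has $b_i(y)=-m^6$, which outweighs the total gain from B. Therefore $\psi_n(y)\le m^6y+2m^4$. Consider $V(n,\xi)=yn\xi$ under any policy obeying $\sigma$. When $\xi=0$, the cost rate plus the drift of $V$ is nonnegative. When $\xi=1$, it is at least
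$$n+\lambda y-\psi_n(y)-yn\ge m^5-3m^4 .$$
The argument of Lemma 1(a) gives $\eta^\sigma\ge(m^5-3m^4)/2$.

For comparison, use A and as many servers of B as possible. There is no operating cost. The service rate is $\nu(n)=m^6+\alpha\min\{n-1,m^6\}$ for $n\ge1$, and $\nu(0)=0$. Define
$$G(n)=\alpha\min\{n/m^3,1\},\qquad g(n)=\sum_{i=1}^nG(i),\qquad \tilde V(n,\xi)=\xi g(n)+\frac{2n^2}{m^6}.$$
Note that $\alpha(n-m^3)\le g(n)\le n$. When $\xi=0$, the cost rate plus the drift of $\tilde V$ is
$$n+g(n)-2m^{-6}\nu(n)(2n-1)\le0 .$$
When $\xi=1$, it is $I_1+I_2$, where
$$I_1=n-g(n)+\lambda G(n+1)-\nu(n)G(n),$$
$$I_2=2m^{-6}\big[2n(\lambda-\nu(n))+\lambda+\nu(n)\big].$$
We have
$$\lambda G(n+1)-m^6G(n)\le\alpha m^5+O(m^3),$$
$$(\nu(n)-m^6)G(n)\ge\alpha^2(\min\{n,m^6\}-m^3).$$
Since $\alpha+\alpha^2=1$, it follows that $I_1\le\alpha m^5+(n-m^6)^++O(m^3)$.

For $n\le m^6$, the quantity $n(m^5-\alpha(n-1))$ is at most $O(m^{10})$, so $I_2\le O(m^4)$. For $n>m^6$, we have $\lambda-\nu(n)\le-m^6/2$, so $I_2\le-2n+O(1)$. Thus cost plus drift is everywhere at most $\alpha m^5\xi+O(m^4)$. Since $\tilde V\ge0$, Dynkin's formula gives $\eta^*\le\alpha m^5/2+O(m^4)$.

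In all three cases, $\eta^\sigma/\eta^*\ge\varphi-O(1/m)$. ∎

**Remark.** Cases 2 and 3 explain the shift. Placing the slow servers before C loses a factor $1/\alpha$, and placing them after C loses a factor $1+\alpha$. The golden ratio makes these losses equal.

Lemma 3 also applies to nonlinear holding costs.

**Theorem 6.** (a) *Let $q\ge1$. Suppose $h$ is convex on $[0,\infty)$, $h(0)=0$, and $h(tx)\le t^qh(x)$ for all $t\ge1$ and $x\ge0$. There is an order, depending only on $h$ and the servers, such that $\eta^\sigma\le4(3q)^{q-1}\eta^*$ for every arrival process.*

(b) *For every $R$, there are two servers and an increasing convex $h$ such that each of the two orders has $\eta^\sigma>R\eta^*$ for some Poisson arrival rate.*

*Proof.* (a) Put $a_j=3[h(j)-h(j-1)]$. In position $j$, place a remaining server that minimizes $(c_i+a_j)/\mu_i$, and call this minimum $p_j$. The $p_j$ are nondecreasing. Take $\bar u=N$.

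For $p\in[p_u,p_{u+1}]$, we have $b_i(p)\ge a_i$ when $i\le u$, and $b_i(p)\le a_{u+1}$ when $i>u$. For $|S|\le x$, convexity therefore gives
$$b(P_u;p)-b(S;p)\ge3h(u)-xa_{u+1}\ge6h(u)-3h(x+u).$$
So the left side of (8) is at most $4h(x+u)-6h(u)+c(S)$.

With $\delta=1/(3q)$, convexity and the growth condition give
$$h(x+u)\le(1-\delta)^{1-q}h(u)+\delta^{1-q}h(x)\le\tfrac32h(u)+(3q)^{q-1}h(x).$$
Hence (8) holds with $R=4(3q)^{q-1}$.

(b) Take servers $(\mu,c)=(1,0)$ and $(m,1)$, and let $h(n)=n/m^2+m^3(n-1)^+$, with $m$ large.

If the slow server is first, take $\lambda=1/m$. Lemma 1(a), with $G(1)=m/4$, $G(2)=m^2/2$ and $G=0$ elsewhere, gives $\eta^\sigma\ge1/4$. Using only the fast server costs $O(1/m)$.

If the fast server is first, the constant sequence $G=1/(m+1)$ gives $\eta^\sigma\ge\lambda/(m+1)$. For fixed $m$, using only the slow server costs $\lambda/m^2+O(\lambda^2)$ as $\lambda\to0$.

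Both ratios can therefore be made at least a constant times $m$. ∎

## 6 Numerical Examples

Example 6 of [1] has $h(n)=n$, $\lambda=10$, group sizes $(3,4,3)$ and service rates $(6,4,2)$. The table lists the shifted order for its six cost vectors. The losses and optimal orders are taken from [1].

| Cost rates | $c/\mu$ order | Its loss | Shifted order | Optimal order |
|---|---|---|---|---|
| $(7,4,3)$ | 2, 1, 3 | 0.00% | 2, 1, 3 | 2, 1, 3 |
| $(7,4,1.8)$ | 3, 2, 1 | 6.07% | 2, 3, 1 | no fixed order |
| $(7,4,1)$ | 3, 2, 1 | 0.00% | 3, 2, 1 | 3, 2, 1 |
| $(8,3,1)$ | 3, 2, 1 | 0.37% | 3, 2, 1 | 2, 3, 1 |
| $(4,3,1)$ | 3, 1, 2 | 9.97% | 1, 3, 2 | 1, 3, 2 |
| $(18,10,3)$ | 3, 2, 1 | 0.00% | 3, 2, 1 | 3, 2, 1 |

The shift preserves the three orders that were already optimal and removes the largest reported loss.

## 7 Conclusion

For linear holding cost, the worst-case price of fixing a server order before the traffic is known is exactly the golden ratio, and the index $(c+h_0/\varphi)/\mu$ attains it. For Poisson arrivals, the original $c/\mu$-rule is optimal under scale economies without convexity. When scale economies fail, its worst-case factor for linear holding cost is exactly $\kappa$.

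Theorem 5 concerns orders chosen independently of the arrivals, and one of its cases uses interrupted Poisson traffic. We have not determined the best constant when only Poisson traffic is allowed, or when the order may be tuned to the arrival process. The constant in Theorem 6(a) is not claimed to be sharp.
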